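\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\N}{{\bf N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\Sel{\operatorname{Sel}}
\makeatletter\renewcommand\@biblabel[1]{#1.}\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Tame kernels of multiquadratic extensions]{Tame Kernels Of Multiquadratic Extensions And Greenberg's $p$-Rationality Conjecture For $p=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg conjectured that, for every odd prime $p$ and every $t$, there is a $p$-rational field with Galois group $(\Z/2)^t$ over $\Q$. For $p=3$, this asks for a tame kernel of order prime to $3$. We prove the statement for $p=3$ and all $t$, once $\Q$ is replaced by a layer of degree less than $6t$ of its cyclotomic $\Z_3$-extension. Over the whole tower, $t$ may be infinite. More generally, the cyclotomic $\Z_3$-extension of any number field has an infinite multiquadratic extension in which neither the unramified Iwasawa module nor any \'etale wild kernel grows. Over $\Q$ itself, we prove the minus part of the conjecture for $p=3$ and all $t$.
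\end{abstract}

\maketitle

{\bf Introduction.} Let $p$ be an odd prime. A number field $F$ is called $(p,i)$-regular when $H^2(o_F[1/p],\Z_p(i))=0$. For $i\geq 2$, this says that $p$ does not divide the order of the motivic tame kernel $H^2_\M(o_F,\Z(i))$, or equivalently that of $K_{2i-2}o_F$. For $i=0$, one recovers the $p$-rational fields \cite{MN}, whose maximal pro-$p$-extension unramified outside $p$ has a free Galois group. The behaviour of these properties in a Galois $p$-extension $L/F$ is known. By the genus formula of Assim and Movahhedi \cite{AM}, it is decided by the Frobenius automorphisms of the ramified primes. When $[L:F]$ is prime to $p$, genus theory sees only the trivial character of $\Gal(L/F)$, and each of the other characters raises a new question of indivisibility.

The simplest instance of this problem comes from Greenberg's construction of Galois representations with open image. He conjectured \cite{Gr16} that, for each odd $p$ and each $t\geq 1$, some $p$-rational field has Galois group $(\Z/2)^t$ over $\Q$. This requires $2^t-1$ quadratic fields to be $p$-rational at the same time. Benmerieme and Movahhedi \cite{BM} proved the conjecture for $t\leq 2$, and Koperecz \cite{Ko} proved it for $t=3$ and infinitely many $p$. Byeon obtained infinitely many $3$-rational fields with $t=3$ (see \cite[\S 1]{LG} for a recent account). There are also numerical examples for small $p$ and $t$ \cite{Gr16,BR}. As far as we know, $p$-rational extensions with group $(\Z/2)^t$ and $t$ arbitrarily large have not been shown to exist for any odd $p$, even over a base field of one's choice.

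We prove the conjecture for $p=3$ in the cyclotomic tower. Let $\Q_n$ be the layer of degree $3^n$ of the cyclotomic $\Z_3$-extension $\Q_\infty$ of $\Q$ (see \S\ref{over tower}).

\begin{thm}\label{intro1}
\begin{enumerate}
\item[(i)] If $1\leq t\leq 2+3^n/2$, then $\Q_n$ has infinitely many totally imaginary $3$-rational extensions with Galois group $(\Z/2)^t$.
\item[(ii)] There is an extension $\LL/\Q_\infty$ with Galois group $(\Z/2)^{\N}$ such that every number field contained in $\LL$ is $3$-rational.
\end{enumerate}
\end{thm}

Thus a cyclic base field of degree less than $6t$ is enough for an extension of degree $2^t$. Part (i) is a case of a going-up theorem which holds over every $3$-rational field not containing $\mu_3$ (Theorem \ref{going up}). Part (ii) comes from the following result, in which nothing is assumed about the base field (Theorems \ref{tower} and \ref{real tower}). We write $F_\infty=\bigcup F_n$ for the cyclotomic $\Z_3$-extension of $F$, and $X(F)$ for its unramified Iwasawa module.

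\begin{thm}\label{intro2}
Let $F$ be any number field. There is an extension $\LL/F_\infty$ with Galois group $(\Z/2)^{\N}$ such that, for every $n$ and every finite multiquadratic extension $L/F_n$ contained in $\LL$,
\begin{enumerate}
\item[(i)] $X(L(\mu_3))\cong X(F(\mu_3))$;
\item[(ii)] $L$ and $F_n$ have the same $3$-adic \'etale wild kernels, for all twists $i\in\Z$.
\end{enumerate}
If $F$ is totally real, there is also a totally real extension of $F_\infty$ with the same Galois group, in which all such fields $L$ satisfy $X(L)\cong X(F)$.
\end{thm}

For $F=\Q$, the fields $L$ in the first assertion satisfy at $p=3$ the conjectures of Leopoldt and of Gross--Kuz'min, all the twisted Leopoldt conjectures, and Iwasawa's conjecture $\mu=0$. We also compute the $3$-primary parts of all their even $K$-groups (Corollary \ref{K groups}).

We do not prove Greenberg's conjecture over $\Q$, and we have no result for $p\geq 5$. Over $\Q$, we obtain the half of the conjecture which concerns the odd characters (Theorem \ref{minus}).

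\begin{thm}\label{intro3}
For every $t\geq 1$, there are infinitely many imaginary fields with Galois group $(\Z/2)^t$ over $\Q$ whose $2^{t-1}$ imaginary quadratic subfields are all $3$-rational, with class number prime to $3$.
\end{thm}

The only analytic input is the count of cubic extensions, due to Davenport and Heilbronn \cite{DH} over $\Q$ and to Datskovsky and Wright \cite{DW} in general. We use it in the form given by Bhargava, Shankar and Wang \cite{BSW}. Such counts have been applied to one quadratic extension at a time by Nakagawa and Horie \cite{NH} and by Horie and Kimura \cite{HK} for Iwasawa invariants, and in \cite{JKPSZ} for $K$-groups. Our mean value formula in \S 3 is of the same kind. The idea of intersecting several twisted families appears in Byeon \cite{By}, but over $\Q$ the densities allow only a few twists. The point of the present paper is that the exceptional density decreases exponentially with the number of infinite places at which the character has a suitable sign, whereas the loss at $3$ stays bounded in a cyclotomic tower. The signs can be chosen well for exponentially many twists at once, by the averaging argument familiar from the Gilbert--Varshamov bound for codes.

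In the last section, we also realise every finite group with a normal Sylow $3$-subgroup and elementary abelian $2$-quotient as the Galois group of an extension of $3$-rational fields.

\section{Preliminaries}

\subsection{Notation and setting}
From now on $p=3$. For a number field $F$, we use the following notation.

\medskip
\begin{tabular}{rl}
$G_F$ & the absolute Galois group of $F$;\\
$r_1$, $r_2$ & the numbers of real and complex places of $F$;\\
$S_3$ & the set of $3$-adic and infinite places of $F$;\\
$o_F$, $o'_F$ & the ring of integers of $F$ and the ring $o_F[1/3]$;\\
$F_\infty$, $F_n$ & the cyclotomic $\Z_3$-extension of $F$ and its layers;\\
$\Ch(F)$ & the group of continuous characters $G_F\rightarrow\{\pm1\}$;\\
$\omega\in\Ch(F)$ & the character giving the action on $\mu_3$;\\
$F_\chi$, $\chi_v$ & the field cut out by $\chi\in\Ch(F)$, and the restriction of $\chi$ to $G_{F_v}$.
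\end{tabular}
\medskip

\noindent The Pontryagin dual of $M$ is written $M^*$. A multiquadratic extension $L/F$ is a finite Galois extension whose group $G$ is killed by $2$. We regard the character group $V(L/F)$ of $G$ as a subgroup of $\Ch(F)$. Every $\Z_3[G]$-module $M$ is the direct sum of its eigenspaces $M^\chi$, $\chi\in V(L/F)$.

Let $X(F)$ be the Galois group of the maximal unramified abelian pro-$3$-extension of $F_\infty$. For $\chi\in\Ch(F)$, put $X(\chi)=X(F_\chi)^\chi$. In $3$-primary cohomology, restriction to a normal subgroup of $2$-power index is an isomorphism onto the invariants. Applied to $G_{F_\infty}$ and to its inertia groups, this gives
\begin{equation}\label{decomposition}
X(L)\cong\bigoplus_{\chi\in V(L/F)}X(\chi),\qquad
\Hom(X(\chi),\Z/3)\cong H^1_{nr}(F_\infty,\Z/3(\chi)),
\end{equation}
where $H^1_{nr}$ consists of the classes which vanish on all inertia groups. The maps $\Ch(F)\rightarrow\Ch(F_n)\rightarrow\Ch(F_\infty)$ are injective, and we treat them as inclusions. The group $X(\chi)$ depends only on the image of $\chi$ in $\Ch(F_\infty)$.

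\subsection{Tame kernels and wild kernels}\label{kernels}
For $i\geq 2$, the theorem of Rost and Voevodsky gives isomorphisms (see \cite{Kol})
$$K_{2i-2}o_L\otimes\Z_3\cong H^2_\M(o_L,\Z(i))\otimes\Z_3\cong H^2(o'_L,\Z_3(i)).$$
We work with the \'etale cohomology group on the right, for any $i\in\Z$. Put $A_i=\Q_3/\Z_3(1-i)$. Poitou--Tate duality \cite[Chapter VIII]{NSW} provides an exact sequence
\begin{equation}\label{PT}
0\rightarrow W_i(L)\rightarrow H^2(o'_L,\Z_3(i))\rightarrow\bigoplus_{w\mid 3}H^0(L_w,A_i)^*\rightarrow H^0(L,A_i)^*\rightarrow 0,
\end{equation}
in which the \'etale wild kernel $W_i(L)$ satisfies
\begin{equation}\label{dual}
W_i(L)^*\cong\ker\Big(H^1(o'_L,A_i)\rightarrow\bigoplus_{w\mid 3}H^1(L_w,A_i)\Big).
\end{equation}
If $L/F$ is multiquadratic, these maps are Galois equivariant. Since $[L:F]$ is prime to $3$, restriction and transfer identify $H^2(o'_F,\Z_3(i))$ and $W_i(F)$ with the eigenspaces of the trivial character.

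For $i\neq 1$, the twisted Leopoldt conjecture $(C_i)$ asserts that $H^2(o'_L,\Z_3(i))$ is finite. By (\ref{PT}), this amounts to the finiteness of $W_i(L)$. The case $i=0$ is Leopoldt's conjecture. The Gross--Kuz'min conjecture asserts that $X'(L)$ has finite $\Gal(L_\infty/L)$-coinvariants, where $X'(L)$ is the quotient of $X(L)$ by the decomposition groups above $3$.

The scheme $\operatorname{Spec}o'_L$ has $3$-cohomological dimension at most $2$, so that
$$H^2(o'_L,\Z_3(i))/3\cong H^2(o'_L,\Z/3(i)).$$
The last group depends only on the parity of $i$. Hence $L$ is $3$-rational precisely when $H^2(o'_L,\Z_3(i))$ vanishes for one, and then for every, even $i$. In particular, $L$ is $3$-rational precisely when $3\nmid|K_2o_L|$.

We use the following standard facts \cite{MN}, \cite[Chapter IV]{Gras}. The fields $\Q$ and $\Q(\mu_3)$ are $3$-rational. A subfield of a $3$-rational field is $3$-rational. If $L$ is $3$-rational, the Galois group of its maximal pro-$3$-extension unramified outside $3$ is free of rank $1+r_2(L)$, and every finite subextension is $3$-rational.

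\subsection{Quadratic and cubic extensions}
Let $S\supset S_3$ be a finite set of places of $F$ and let $d\in\{2,3\}$. For each place $v$, let $\Sigma_v$ be a set of isomorphism classes of \'etale $F_v$-algebras of degree $d$. Assume that, for almost all $v$, the set $\Sigma_v$ contains all algebras whose discriminant has valuation at most $1$. Write $q_v$ for the order of the residue field, and put
$$m_v(\Sigma)=\sum_{B\in\Sigma_v}\frac1{|\Aut B|}\quad(v\in S),\qquad
m_v(\Sigma)=\Big(1-\frac1{q_v}\Big)\sum_{B\in\Sigma_v}\frac{|\operatorname{disc}B|_v}{|\Aut B|}\quad(v\notin S).$$
For an extension $C/F$, let $D_S(C)$ be the norm of the prime-to-$S$ part of its relative discriminant. Let $N_d(\Sigma,Y)$ be the sum of $1/|\Aut(C/F)|$ over the isomorphism classes of fields $C$ of degree $d$ over $F$ such that $D_S(C)\leq Y$, $C\otimes F_v\in\Sigma_v$ for all $v$, and the normal closure of $C/F$ has the full symmetric group $\mathfrak S_d$ as its Galois group.

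\begin{thm}[{\cite[Theorem 4]{BSW}}]\label{count}
Let $\zeta_{F,S}$ be the zeta function of $F$ without the Euler factors in $S$. Then
$$\lim_{Y\rightarrow\infty}\frac{N_d(\Sigma,Y)}{Y}=\frac12\operatorname{Res}_{s=1}\zeta_{F,S}(s)\prod_vm_v(\Sigma).$$
\end{thm}

\section{Eigenspaces of tame and wild kernels}

In this section we attach to each quadratic character a finite group which controls both the Iwasawa module and the wild kernels.

\begin{defi}
For $\psi\in\Ch(F)$, let $\Sel(\psi)$ be the group of classes in $H^1(F,\Z/3(\psi))$ whose restriction to $F_\infty$ is everywhere unramified.
\end{defi}

\begin{lem}\label{nakayama}
If $\psi\neq1$, then $X(\psi)=0$ precisely when $\Sel(\psi)=0$.
\end{lem}

{\bf Proof.} Let $\Gamma=\Gal(F_\infty/F)$. Since $H^0(F_\infty,\Z/3(\psi))=0$, restriction maps $H^1(F,\Z/3(\psi))$ isomorphically onto $H^1(F_\infty,\Z/3(\psi))^\Gamma$. By (\ref{decomposition}), it follows that $\Sel(\psi)\cong\Hom(X(\psi)_\Gamma,\Z/3)$. We conclude by Nakayama's lemma. \qed

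\medskip
The group $\Sel(\psi)$ is defined by local conditions. For a finite place $v$, let $I'_v\subset G_{F_v}$ be the inertia group of $F_vF_\infty$. For $\eta\in\Ch(F_v)$, put
$$U_v(\eta)=\ker\big(H^1(F_v,\Z/3(\eta))\rightarrow H^1(I'_v,\Z/3(\eta))\big).$$
For $v$ infinite, put $U_v(\eta)=H^1(F_v,\Z/3(\eta))=0$. A class belongs to $\Sel(\psi)$ exactly when it lies in $U_v(\psi_v)$ at every place $v$.

\begin{lem}\label{local}
We have
$$\frac{|U_v(\eta)|}{|H^0(F_v,\Z/3(\eta))|}=\left\{
\begin{array}{cl}
3&\mbox{if }v\mid3\mbox{ and }\eta=1,\\
1/3&\mbox{if }v\mid\infty\mbox{ and }\eta=1,\\
1&\mbox{otherwise.}
\end{array}\right.$$
Moreover $U_v(\eta)=0$ whenever $\eta\neq1$.
\end{lem}

{\bf Proof.} This is clear for $v$ infinite. For $v$ finite, let $J=G_{F_v}/I'_v$, so that $U_v(\eta)=H^1(J,\Z/3(\eta)^{I'_v})$. The group $J$ is the Galois group of $F_v^{nr}F_\infty/F_v$. It is isomorphic to $\widehat\Z$ if $v\nmid3$, and to $\widehat\Z\times\Z_3$ if $v\mid3$.

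If $\eta\neq1$, then either $\Z/3(\eta)^{I'_v}=0$, or an element of the abelian group $J$ acts on this module by $-1$. In both cases $U_v(\eta)=0$, and $H^0$ vanishes too. If $\eta=1$, then $H^0$ has order $3$, while $U_v(\eta)=\Hom(J,\Z/3)$ has order $3$ for $v\nmid3$ and order $9$ for $v\mid3$. \qed

\begin{proposition}\label{eigenspace}
Let $L/F$ be multiquadratic, $\chi\in V(L/F)$ and $i\in\Z$. Put $\psi=\chi\omega^{i-1}$, and assume that $\psi\neq1$ and $X(\psi)=0$. Then $W_i(L)^\chi=0$ and
$$H^2(o'_L,\Z_3(i))^\chi\cong\bigoplus_{v\mid3,\ \psi_v=1}H^0(F_v,A_i\otimes\chi)^*.$$
\end{proposition}

{\bf Proof.} Put $A=A_i\otimes\chi$. The $3$-torsion of $A$ is $\Z/3(\psi)$, and $G_{F_\infty}$ acts on $A$ through $\psi$. Restriction identifies $H^1(F,A)$ with $H^1(L,A_i)^\chi$.

Let $c\in H^1(F,A)$ be a class killed by $3$ whose restriction to $L$ belongs to the kernel in (\ref{dual}). It is the image of some $c_0\in H^1(F,\Z/3(\psi))$. Let $v$ be a finite place. Over $L$, the class $c$ is unramified outside $3$ and locally trivial above $3$. It therefore vanishes on $I'_v\cap G_L$. This subgroup has $2$-power index in $I'_v$, so $c$ vanishes on $I'_v$. Now $A^{I'_v}$ is $A$ or $0$, and is divisible in either case. Hence the map
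$$H^1(I'_v,\Z/3(\psi))\rightarrow H^1(I'_v,A)$$
is injective. It follows that $c_0\in\Sel(\psi)$, which is zero by Lemma \ref{nakayama}. The $3$-primary torsion group $(W_i(L)^\chi)^*$ thus has no element of order $3$, and so it vanishes.

It remains to take $\chi$-eigenspaces in (\ref{PT}). The last term gives $H^0(F,A)^*$, which is zero because $\psi\neq1$. By Shapiro's lemma, the places above $v$ contribute $H^0(F_v,A)^*$, which is zero unless $\psi_v=1$. \qed

\section{A mean value formula}

Let $S\supset S_3$ be finite, and let $\xi=(\xi_v)_{v\in S}$ be a collection of local characters $\xi_v\in\Ch(F_v)$. Put
$$s(\xi)=|\{v\mid3:\ \xi_v=1\}|,\qquad u(\xi)=|\{v\mid\infty:\ \xi_v=1\}|.$$
The complex places are always counted in $u(\xi)$. Let $\mathcal F(\xi,Y)$ be the set of non-trivial $\chi\in\Ch(F)$ such that $\chi_v=\xi_v$ for all $v\in S$ and $D_S(F_\chi)\leq Y$.

\begin{proposition}\label{mean}
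As $Y\rightarrow\infty$, we have $|\mathcal F(\xi,Y)|\sim c_SY$, where $c_S>0$ does not depend on $\xi$, and
$$\sum_{\chi\in\mathcal F(\xi,Y)}\big(|\Sel(\chi)|-1\big)\sim3^{s(\xi)-u(\xi)}\,c_SY.$$
\end{proposition}

{\bf Proof.} Let $\Sigma_v$ consist of the quadratic algebra defined by $\xi_v$ if $v\in S$, and of all quadratic \'etale algebras otherwise. Then $|\mathcal F(\xi,Y)|=2N_2(\Sigma,Y)$. The local masses are positive and independent of $\xi$, and they equal $1-q_v^{-2}$ at the non-dyadic places outside $S$. Theorem \ref{count} gives the first assertion.

Write $\mathfrak S_3=\Z/3\rtimes\{\pm1\}$. Let $k$ be $F$ or one of its completions, and let $\eta\in\Ch(k)$. The homomorphisms $G_k\rightarrow\mathfrak S_3$ with sign $\eta$ correspond to the cocycles with values in $\Z/3(\eta)$. Consequently, the cubic \'etale $k$-algebras with discriminant character $\eta$ correspond to the elements of $H^1(k,\Z/3(\eta))$ up to sign. The zero class gives the product of $k$ with the quadratic algebra of $\eta$. When $\eta\neq1$, the other classes give exactly the non-Galois cubic fields.

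Let $\Sigma'_v$ consist of the cubic algebras given by the classes in $U_v(\eta)$, where $\eta$ runs over the characters allowed by $\Sigma_v$. For $v\notin S$, Lemma \ref{local} and its proof show that these are the unramified cubic field and the products of $F_v$ with a quadratic algebra. Thus Theorem \ref{count} applies to $\Sigma'$. Moreover, for $v\notin S$, each algebra in $\Sigma'_v$ has the same discriminant ideal as the corresponding quadratic algebra. Therefore
$$\sum_{\chi\in\mathcal F(\xi,Y)}\big(|\Sel(\chi)|-1\big)=2N_3(\Sigma',Y).$$

We compare the local masses. A cubic algebra $B$ comes from $6/|\Aut B|$ homomorphisms $G_{F_v}\rightarrow\mathfrak S_3$, and there are $3/|H^0(F_v,\Z/3(\eta))|$ coboundaries. Summing over the algebras $B\in\Sigma'_v$ with a given character $\eta$, we get
$$\sum_B\frac1{|\Aut B|}=\frac12\cdot\frac{|U_v(\eta)|}{|H^0(F_v,\Z/3(\eta))|}.$$
Each quadratic algebra has two automorphisms. By Lemma \ref{local},
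$$\prod_v\frac{m_v(\Sigma')}{m_v(\Sigma)}=3^{s(\xi)-u(\xi)},$$
and the result follows from Theorem \ref{count}. \qed

\medskip
A non-zero group $\Sel(\chi)$ has at least two non-zero elements. Together with Lemma \ref{nakayama}, this yields

\begin{cor}\label{density}
The number of $\chi\in\mathcal F(\xi,Y)$ with $X(\chi)\neq0$ is at most
$$\Big(\frac12\,3^{s(\xi)-u(\xi)}+o(1)\Big)c_SY.$$
\end{cor}

For $a\in\Ch(F)$, write $a\xi=(a_v\xi_v)_{v\in S}$. If $a$ is unramified outside $S$, twisting by $a$ preserves the conductors outside $S$. Hence
\begin{equation}\label{twist}
\chi\mapsto a\chi\quad\mbox{maps }\mathcal F(\xi,Y)\setminus\{a\}\mbox{ injectively into }\mathcal F(a\xi,Y).
\end{equation}

\section{Going-up in multiquadratic extensions}

We shall build the character group of a multiquadratic extension one coset at a time. The first lemma treats all the characters of a coset together.

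\begin{lem}\label{step}
Let $T$ be a finite subset of $\Ch(F)$, and let $\xi=(\xi_v)_{v\in S_3}$ satisfy
$$\sigma:=\sum_{a\in T}3^{s(a\xi)-u(a\xi)}<2.$$
Then there are infinitely many $\chi\in\Ch(F)$ such that $\chi_v=\xi_v$ for $v\in S_3$, and such that $a\chi\neq1$ and $X(a\chi)=0$ for every $a\in T$.
\end{lem}

{\bf Proof.} Let $S$ consist of $S_3$ and of the places at which some $a\in T$ ramifies. Extend $\xi$ to $S$ by trivial characters. This does not change $\sigma$. By (\ref{twist}) and Corollary \ref{density}, the conclusion fails for at most $(\sigma/2+o(1))c_SY$ elements of $\mathcal F(\xi,Y)$. The total number of elements is $(1+o(1))c_SY$. \qed

\medskip
Next we choose the signs. Put
$$b(F)=\Big(\frac32\Big)^{r_1}3^{r_2}\ \geq\ \Big(\frac32\Big)^{[F:\Q]}.$$

\begin{lem}\label{signs}
Let $T$ be a finite subset of $\Ch(F)$. Fix $\xi_v$ for $v\mid3$, and let $g$ be an integer such that $s(a\xi)\leq g$ for all $a\in T$. Then the characters $\xi_v$ at the real places can be chosen so that
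$$\sum_{a\in T}3^{s(a\xi)-u(a\xi)}\leq\frac{3^g\,|T|}{b(F)}.$$
\end{lem}

{\bf Proof.} Fix $a\in T$. As the real components of $\xi$ run over their $2^{r_1}$ possible values, so do those of $a\xi$. The mean value of $3^{-u(a\xi)}$ is therefore
$$3^{-r_2}\Big(\frac{1+1/3}2\Big)^{r_1}=\frac1{b(F)}.$$
Sum over $a$, and take a choice of signs for which the sum does not exceed its mean. \qed

\begin{thm}\label{going up}
Let $F$ be a number field none of whose $3$-adic completions contains $\mu_3$, and let $t\geq1$ satisfy
$$2^{t-2}<\Big(\frac32\Big)^{r_1}3^{r_2}.$$
Then there are infinitely many totally imaginary extensions $L/F$ with Galois group $(\Z/2)^t$, in which the $3$-adic primes split completely, such that the natural map
$$H^2(o'_F,\Z_3(i))\longrightarrow H^2(o'_L,\Z_3(i))$$
is an isomorphism for every even $i$. In particular, every $3$-rational field $F$ not containing $\mu_3$ has infinitely many $3$-rational extensions of this kind.
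\end{thm}

{\bf Proof.} We construct subgroups $1=V_0\subset V_1\subset\cdots\subset V_t$ of $\Ch(F)$, with $|V_j|=2^j$, such that every non-trivial $\eta\in V_j$ is trivial at the $3$-adic places and satisfies $X(\eta\omega)=0$.

Suppose that $V_{j-1}$ has been constructed, with $1\leq j\leq t$. Take $T=\omega V_{j-1}$, and $\xi_v=1$ for $v\mid3$. For $a\in T$ and $v\mid3$, we have $a_v\xi_v=\omega_v\neq1$, so that $s(a\xi)=0$. If $j=1$, take $\xi_v\neq1$ at every real place. Then $\sigma=3^{-r_1-r_2}<2$. If $j\geq2$, Lemma \ref{signs} gives a choice of signs with
$$\sigma\leq\frac{2^{j-1}}{b(F)}<2.$$
Lemma \ref{step} now provides infinitely many $\chi\notin V_{j-1}$ for which $V_j=\langle V_{j-1},\chi\rangle$ has the required properties.

Let $L$ be the field with character group $V_t$. It is totally imaginary by the choice of $V_1$, and the last step gives infinitely many such fields. Let $i$ be even and let $\eta\in V_t$ be non-trivial. Then $\psi=\eta\omega^{i-1}=\eta\omega$ is non-trivial at each $3$-adic place and satisfies $X(\psi)=0$. By Proposition \ref{eigenspace}, the $\eta$-eigenspace of $H^2(o'_L,\Z_3(i))$ vanishes. This proves the first assertion.

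Finally, let $F$ be $3$-rational with $\mu_3\not\subset F$. In the sequence (\ref{PT}) for $F$ and $i=0$, the two global terms on either side of the direct sum vanish. Hence no $3$-adic completion of $F$ contains $\mu_3$, and the first assertion applies. \qed

\begin{rem}
The condition $\mu_3\not\subset F$ is necessary in the last assertion when $t\geq3$. Indeed, by (\ref{PT}), a $3$-rational field containing $\mu_3$ has only one $3$-adic prime, whereas a $3$-adic field has only four square classes.
\end{rem}

\section{The cyclotomic tower}

Along $F_\infty/F$, the quantity $b(F_n)$ tends to infinity, while the number of $3$-adic primes stays bounded. This removes the restriction on $t$. It also allows us to treat both parities of $i$ together, over any base field.

\begin{thm}\label{tower}
Let $F$ be a number field. There is an extension $\LL/F_\infty$ with Galois group $(\Z/2)^{\N}$ such that, for every $n$, every multiquadratic extension $L/F_n$ contained in $\LL$ has the following properties.
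\begin{enumerate}
\item[(i)] The $3$-adic primes split completely in $L/F_n$.
\item[(ii)] Every non-trivial $\eta\in V(L/F_n)$ satisfies $\eta\omega\neq1$ and $X(\eta)=X(\eta\omega)=0$.
\item[(iii)] $X(L)\cong X(F)$ and $X(L(\mu_3))\cong X(F(\mu_3))$.
\item[(iv)] The map $W_i(F_n)\rightarrow W_i(L)$ is an isomorphism for every $i\in\Z$.
\end{enumerate}
\end{thm}

{\bf Proof.} Every $3$-adic prime of $F$ ramifies in $F_\infty$, so $F_\infty$ has a finite number $g$ of $3$-adic primes. We construct subgroups $1=V_0\subset V_1\subset\cdots$ of $\Ch(F_\infty)$, with $|V_j|=2^j$, whose non-trivial elements are trivial above $3$ and satisfy the conditions in (ii).

Given $V_j$, choose $m$ so large that $V_j\subset\Ch(F_m)$ and $2^j3^g<b(F_m)$. We work over $F_m$, with $T=V_j\cup\omega V_j$ and $\xi_v=1$ for $v\mid3$. Since $|T|\leq2^{j+1}$, Lemma \ref{signs} gives a choice of signs with $\sigma<2$. By Lemma \ref{step}, there is $\chi\in\Ch(F_m)$, trivial above $3$, such that $a\chi\neq1$ and $X(a\chi)=0$ for all $a\in T$. In particular $\chi\notin V_j$, and we put $V_{j+1}=\langle V_j,\chi\rangle$.

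Let $\LL/F_\infty$ be the extension with character group $\bigcup V_j$, and let $L/F_n$ be as in the statement. Then $V(L/F_n)\subset\bigcup V_j$. This gives (ii), because $X(\eta)$ depends only on the restriction of $\eta$ to $F_\infty$. It also gives (i), because a local quadratic character which becomes trivial in a pro-$3$-extension is trivial.

Assertion (iii) follows from (ii) and (\ref{decomposition}). For any non-trivial $\eta\in V(L/F_n)$ and any $i$, the character $\eta\omega^{i-1}$ is $\eta$ or $\eta\omega$. Proposition \ref{eigenspace} over $F_n$ therefore gives $W_i(L)^\eta=0$, which is (iv). \qed

\medskip
The eigenspaces of $X'(L)$ are quotients of those of $X(L)$. In view of \S\ref{kernels}, we obtain

\begin{cor}\label{conjectures}
Let $L/F_n$ be as in Theorem \ref{tower}. Each of the following conjectures holds for $L$ at $p=3$ precisely when it holds for $F_n$: the vanishing of the cyclotomic $\mu$-invariant, the Gross--Kuz'min conjecture, and $(C_i)$ for any given $i\neq1$. \qed
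\end{cor}

For a totally real field $F$, another conjecture of Greenberg \cite{Gr76} predicts that $X(F)$ is finite. To carry this property upwards, we keep all the characters even.

\begin{thm}\label{real tower}
Let $F$ be totally real. There is a totally real extension $\LL^+/F_\infty$ with Galois group $(\Z/2)^{\N}$, in which the $3$-adic primes split completely, such that $X(L)\cong X(F)$ for every multiquadratic extension $L/F_n$ contained in $\LL^+$.
\end{thm}

{\bf Proof.} Repeat the preceding construction with $T=V_j$, and with $\xi_v=1$ at all the $3$-adic and infinite places of $F_m$. By induction, all the elements of $V_j$ are trivial at infinity. Hence
$$\sigma\leq2^j\,3^{g-[F_m:\Q]},$$
which is less than $2$ for large $m$. We obtain $X(\eta)=0$ for every non-trivial $\eta\in\bigcup V_j$, and conclude by (\ref{decomposition}). \qed

\section{Examples}

\subsection{}\label{over tower}
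We first take $F=\Q$ and prove Theorem \ref{intro1}. The field $\Q_n$ is $3$-rational and totally real, and
$$b(\Q_n)=(3/2)^{3^n}>2^{3^n/2}.$$
Part (i) therefore follows from Theorem \ref{going up}.

For part (ii), let $\LL/\Q_\infty$ be given by Theorem \ref{tower}. Every number field contained in $\LL$ lies in a multiquadratic extension $L\subset\LL$ of some $\Q_n$. Since $3$-rationality passes to subfields, it suffices to prove the following.

\begin{cor}\label{K groups}
Let $L/\Q_n$ be a multiquadratic extension of degree $2^t$ contained in $\LL$. Then $L$ is $3$-rational, $X(L(\mu_3))=0$, and $W_i(L)=0$ for all $i$. For $i\geq2$,
$$K_{2i-2}o_L\otimes\Z_3\cong\left\{
\begin{array}{cl}
0&\mbox{if $i$ is even,}\\[1mm]
\big(\Z/3^{\,n+1+v_3(i-1)}\big)^{2^t-1}&\mbox{if $i$ is odd.}
\end{array}\right.$$
\end{cor}

{\bf Proof.} It is classical that $X(\Q(\mu_3))=0$. The field $\Q_n(\mu_3)$ is $3$-rational and contains $\mu_3$, so its groups $H^2(\,\cdot\,,\Z_3(i))$ vanish for all $i$. The same then holds for $\Q_n$. The assertions on $X$ and $W_i$ follow from Theorem \ref{tower}.

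Let $v$ be the unique $3$-adic prime of $\Q_n$, and let $\eta\in V(L/\Q_n)$ be non-trivial. Since $\eta_v=1$, Proposition \ref{eigenspace} identifies the $\eta$-eigenspace of $H^2(o'_L,\Z_3(i))$ with $H^0(\Q_{n,v},A_i)^*$. The cyclotomic character maps $G_{\Q_{n,v}}$ onto $\pm(1+3^{n+1}\Z_3)$. Hence this eigenspace is zero for $i$ even, and is cyclic of order $3^{n+1+v_3(i-1)}$ for $i\geq3$ odd. \qed

\medskip
In the same way, the totally real fields $L/\Q_n$ of Theorem \ref{real tower} satisfy $X(L)=0$. As $L_\infty/L$ is totally ramified above $3$, all its layers have class number prime to $3$. Thus $\lambda=\mu=\nu=0$ for $L$, although $L$ has $[L:\Q_n]$ primes above $3$.

\subsection{}
Greenberg's purpose in \cite{Gr16} was to exploit the action of $(\Z/2)^t$ on a free pro-$p$ Galois group. His argument now applies for every $t$.

\begin{cor}
Let $\mathcal G$ be a profinite group with a finitely generated normal pro-$3$-subgroup $P$ such that $\Omega=\mathcal G/P\cong(\Z/2)^t$. Then, for all large $n$, the group $\mathcal G$ is the Galois group of an extension of $\Q_n(\sqrt{-1})$ all of whose finite subextensions are $3$-rational.
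\end{cor}

{\bf Proof.} The field $\Q(\sqrt{-1})$ has trivial tame kernel, and so it is $3$-rational. Hence $F=\Q_n(\sqrt{-1})$ is $3$-rational, does not contain $\mu_3$, and has $r_2=3^n$. Take $n$ so large that $2^{t-2}<b(F)$ and that $P$ can be generated by $3^n$ elements. Theorem \ref{going up} gives a $3$-rational extension $L/F$ with group $\Omega$ (if $t=0$, take $L=F$). Let $M$ be the maximal pro-$3$-extension of $L$ unramified outside $3$, and put $H=\Gal(M/L)$.

Let $\chi$ be a non-trivial character of $\Omega$. The $3$-rational fields $F$ and $F_\chi$ have free Galois groups of ranks $1+3^n$ and $1+2\cdot3^n$. Hence every character of $\Omega$ occurs at least $3^n$ times in the Frattini quotient $H/\Phi(H)$. There is therefore an $\Omega$-equivariant surjection $H/\Phi(H)\rightarrow P/\Phi(P)$. By the Schur--Zassenhaus theorem, it extends to a surjection $\Gal(M/F)\rightarrow\mathcal G/\Phi(P)$.

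The group $\Gal(M/F)$ has $3$-cohomological dimension $1$, so this map lifts to a homomorphism into $\mathcal G$. The lift maps $H$ onto $P$ by the Frattini argument, and is thus surjective. Finally, every number field contained in $M$ is $3$-rational by \S\ref{kernels}. \qed

\medskip
This covers the groups $\mathfrak S_3^{\,t}$, the upper triangular subgroups of $GL_t(\Z/3)$, and the Iwahori subgroups of $GL_t(\Z_3)$.

\subsection{}
Over $\Q$, the sum in Lemma \ref{step} exceeds $2$ as soon as $T$ is large. We can still control one coset of any size, provided that we do not fix the underlying subgroup in advance. For this we use the well-known cube lemma of Hilbert and Szemer\'edi.

\begin{lem}\label{cube}
Let $\delta>0$ and $k\geq0$. If $V$ is a sufficiently large finite group killed by $2$, then every subset $B\subset V$ with $|B|\geq\delta|V|$ contains a coset of a subgroup of order $2^k$.
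\end{lem}

{\bf Proof.} Suppose that $B$ is stable under a subgroup $U$ with $|U|\leq|B|/2$. Then
$$\sum_{a\notin U}|B\cap aB|=|B|^2-|U||B|\geq\frac{|B|^2}2.$$
For some $a\notin U$, the set $B\cap aB$ therefore has at least $\delta^2|V|/2$ elements, and it is stable under $\langle U,a\rangle$. Starting from $U=1$, we can repeat this step $k$ times if $|V|$ is large enough in terms of $\delta$ and $k$. \qed

\begin{thm}\label{minus}
For every $t\geq1$, there are infinitely many imaginary fields $L$ with $\Gal(L/\Q)\cong(\Z/2)^t$ such that every imaginary quadratic subfield $E\subset L$ has class number prime to $3$ and satisfies $H^2(o'_E,\Z_3(i))=0$ for all $i\in\Z$. In particular, all these fields $E$ are $3$-rational, and the maximal real subfield $L^+$ of $L$ satisfies
$$K_{2i-2}o_L\otimes\Z_3\cong K_{2i-2}o_{L^+}\otimes\Z_3\qquad(i\geq2).$$
\end{thm}

{\bf Proof.} Let $V$ be the group generated by the characters of the fields $\Q(\sqrt\ell)$, for finitely many primes $\ell\equiv1\pmod{12}$. Its elements are trivial at $3$ and at infinity. Take $V$ so large that Lemma \ref{cube} applies with $\delta=1/4$ and $k=t-1$. Let $S$ consist of $3$, $\infty$ and the primes $\ell$. Choose $\xi$ with $\xi_\infty\neq1$ and with $\xi_3$ unramified and non-trivial. For every $a\in V$, we then have
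$$s(a\xi)=s(a\omega\xi)=0,\qquad u(a\xi)=0,\qquad u(a\omega\xi)=1.$$

For $\chi\in\mathcal F(\xi,Y)$, put
$$B_\chi=\{a\in V:\ X(a\chi)=X(a\omega\chi)=0\}.$$
By (\ref{twist}) and Corollary \ref{density}, a given $a\in V$ belongs to $B_\chi$ for a proportion at least
$$1-\frac12-\frac16-o(1)=\frac13-o(1)$$
of the characters $\chi$. Averaging over $a$, we find infinitely many $\chi$ with $|B_\chi|\geq|V|/4$. For each of them, $B_\chi$ contains a coset $a_0U$ with $|U|=2^{t-1}$.

Let $L$ be the field with character group $\langle U,a_0\chi\rangle$. Since $V$ is finite, we obtain infinitely many such fields. The odd characters of $L$ are the elements $\eta$ of $a_0\chi U$. Each of them satisfies $X(\eta)=X(\eta\omega)=0$, and neither $\eta$ nor $\eta\omega$ is trivial at $3$. By Proposition \ref{eigenspace}, the $\eta$-eigenspaces of the groups $H^2(\,\cdot\,,\Z_3(i))$ vanish for all $i$, both for $L$ and for $E=\Q_\eta$. As $H^2(\Z[1/3],\Z_3(i))=0$, this proves the assertions on cohomology and on $K$-groups.

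Finally, $\Gal(E/\Q)$ acts by $-1$ on the class group of $E$. An unramified cyclic cubic extension of $E$ would therefore give a non-zero element of $\Sel(\eta)$, contrary to Lemma \ref{nakayama}. \qed

\medskip
Greenberg's conjecture for $p=3$ would follow if $L^+$ could also be taken to be $3$-rational. The subgroup $U$ supplied by Lemma \ref{cube} comes with no information on its own characters, and this part of the problem remains open.

\begin{thebibliography}{99}

\bibitem{AM} J. Assim and A. Movahhedi, \emph{Galois codescent for motivic tame kernels}, arXiv preprint, January 2019.

\bibitem{BR} R. Barbulescu and J. Ray, \emph{Numerical verification of the Cohen--Lenstra--Martinet heuristics and of Greenberg's $p$-rationality conjecture}, J. Th\'eor. Nombres Bordeaux {\bf 32} (2020), 159--177.

\bibitem{BM} Y. Benmerieme and A. Movahhedi, \emph{Multi-quadratic $p$-rational number fields}, J. Pure Appl. Algebra {\bf 225} (2021), 106657.

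\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.

\bibitem{By} D. Byeon, \emph{Class numbers of quadratic fields $\Q(\sqrt D)$ and $\Q(\sqrt{tD})$}, Proc. Amer. Math. Soc. {\bf 132} (2004), 3137--3140.

\bibitem{DW} B. Datskovsky and D. J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. {\bf 386} (1988), 116--138.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields II}, Proc. Roy. Soc. London Ser. A {\bf 322} (1971), 405--420.

\bibitem{Gras} G. Gras, \emph{Class field theory: from theory to practice}, Springer, 2003.

\bibitem{Gr76} R. Greenberg, \emph{On the Iwasawa invariants of totally real number fields}, Amer. J. Math. {\bf 98} (1976), 263--284.

\bibitem{Gr16} R. Greenberg, \emph{Galois representations with open image}, Ann. Math. Qu\'ebec {\bf 40} (2016), 83--119.

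\bibitem{HK} K. Horie and I. Kimura, \emph{On quadratic extensions of number fields and Iwasawa invariants for basic $\Z_3$-extensions}, J. Math. Soc. Japan {\bf 51} (1999), 387--402.

\bibitem{JKPSZ} B. W. Jordan, Z. Klagsbrun, B. Poonen, C. Skinner and Y. Zaytman, \emph{Statistics of $K$-groups modulo $p$ for the ring of integers of a varying quadratic number field}, arXiv:1703.00108.

\bibitem{Kol} M. Kolster, \emph{$K$-theory and arithmetic}, in Contemporary developments in algebraic $K$-theory, ICTP Lecture Notes {\bf 15}, Trieste, 2004.

\bibitem{Ko} J. Koperecz, \emph{Triquadratic $p$-rational fields}, J. Number Theory {\bf 242} (2023), 402--408.

\bibitem{LG} C. Lin and X. Guo, \emph{The $p$-rationality of $\Q(\sqrt{-(kp+m)})$ and $\Q(\sqrt{p(p+1)})$}, arXiv:2607.21250.

\bibitem{MN} A. Movahhedi and T. Nguyen Quang Do, \emph{Sur l'arithm\'etique des corps de nombres $p$-rationnels}, S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Progr. Math. {\bf 81}, Birkh\"auser, 1990, 155--200.

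\bibitem{NH} J. Nakagawa and K. Horie, \emph{Elliptic curves with no rational points}, Proc. Amer. Math. Soc. {\bf 104} (1988), 20--24.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\end{thebibliography}

\end{document}
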